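\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Relativistic Electron Vortex Lines of Arbitrary Shape and Motion:\\ Exact Solutions and Spin-Orbit Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac Bessel beams carry a round vortex on a straight axis. We determine which curved and moving lines can carry the same core.
An algebraic worldsheet does so, in a wave packet with bounded momenta, if and only if its area element is rational.
Such worldsheets are dense. Hence any knot or link, with any charges and in any subluminal motion over a finite time, becomes after an arbitrarily small deformation an exact vortex line of a normalizable free electron.
All four bispinor components vanish on the line, and the momenta can be confined to any open set.
For uniformly polarized electrons the spin-orbit interaction fills the core, with a spin contrast equal to the inverse Lorentz factor of the line.
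\end{abstract}

\maketitle

\textit{Introduction.---}Bliokh, Dennis, and Nori \cite{BDN} obtained exact Bessel solutions of the Dirac equation and showed that their core depends on the spin.
If the spin is parallel to the orbital angular momentum (AM), the whole bispinor vanishes on the axis as $r^{|\ell|}e^{i\ell\varphi}$.
If it is antiparallel, the intrinsic spin-orbit interaction (SOI) lowers the order of the zero and, for $|\ell|=1$, fills the core.
Later work added boosted beams \cite{BN}, Laguerre-Gauss and localized states \cite{BB,Barnett,Hopf}, core spin textures \cite{AC}, and the general cylindrical mode \cite{Guo}.
In these solutions the vortex axis is straight, and is at rest or in uniform motion.

More is known for scalar waves. There are explicit moving rings \cite{BBS}, torus knots \cite{BD}, and finite-energy pulses with Hopf-link and trefoil vortices \cite{BS}.
Enciso and Peralta-Salas \cite{EP} realized arbitrary evolutions of unit-charge vortices, up to small deformations, for the Schr\"odinger and Gross-Pitaevskii equations.
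Their argument uses the stability of a simple zero of one complex function.
A multiple vortex, or a line on which four complex components vanish, can be destroyed by an arbitrarily small error, so approximate solutions do not suffice.
Knotted zeros of all components are known for null Maxwell fields \cite{Klerk}, but that construction uses masslessness and does not prescribe the motion.

In this Letter we construct exact Dirac wave packets with a Bessel-type core on a line of prescribed shape, motion, and charge.
We also find the obstruction to such a core, and extend the spin-dependent density of Ref.~\cite{BDN} to curved and moving lines.

\textit{Vortex lines from the Dirac equation.---}Setting $\hbar$ and the speed of light to one, we consider
\begin{equation}
i\partial_t\psi=(\bm\alpha\cdot\hat{\bf p}+\beta m)\psi .
\end{equation}
We write $x=(t,{\bf r})$, $p=(E,{\bf p})$, and $p\cdot x={\bf p}\cdot{\bf r}-Et$, and extend this product bilinearly to complex vectors.
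A \textit{packet} is a superposition of positive-energy plane waves with a smooth, compactly supported spectrum. It is normalizable and is an entire function of $x$.
A scalar Klein-Gordon packet $f$ and a constant bispinor $\chi$ give the Dirac packet \cite{BB}
\begin{equation}\label{lift}
\psi=(i\partial_t+\bm\alpha\cdot\hat{\bf p}+\beta m)f\chi .
\end{equation}
For $\chi=(w,0)^T$ all plane waves share the rest-frame spinor $w$, as in Ref.~\cite{BDN}.

Lines moving slower than light sweep out a timelike worldsheet $\Sigma$. We take it to be compact and embedded, with connected components $\Sigma_i$.
Its normal planes are spacelike. Let $e_1,e_2$ be an oriented orthonormal frame of the normal plane at $x\in\Sigma$, and let $(r,\varphi)$ be polar coordinates in that plane.
A \textit{round vortex} with charges $\ell_i\neq0$ is a field that obeys
\begin{equation}\label{core}
\psi=U(x)\,r^{|\ell_i|}e^{i\ell_i\varphi}+O(r^{|\ell_i|+1})
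\end{equation}
near each $\Sigma_i$, with $U$ nowhere zero. The parallel-spin Bessel beams have this form with $\Sigma$ a plane.

We call $\Sigma$ \textit{algebraic} if the $\Sigma_i$ lie in distinct irreducible algebraic surfaces $Z_i\subset\mathbb C^4$ and consist of smooth points of $Z=\bigcup_iZ_i$.
We call it \textit{Pythagorean} if, in addition, the unit bivector $e_1\wedge e_2$ is a rational function of $x$ on each component.
For a birational parametrization this means that the area element is rational. The terminology comes from geometric design \cite{FS,Bizz}.
Our main results are the following.

\medskip
\noindent(A) \textit{A Pythagorean worldsheet carries a round vortex of a Dirac packet with any prescribed charges $\ell_i\ne0$ and with spectrum in any prescribed nonempty open set $\Omega$ of momenta.
An algebraic worldsheet that is not Pythagorean carries no round vortex of any packet.}

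\medskip
\noindent(B) \textit{The worldsheet of any smooth subluminal motion of a link over a closed finite time interval is a limit of Pythagorean worldsheets in the $C^\infty$ topology.}
\medskip

Together they show that every subluminal motion of every link occurs, up to an arbitrarily small deformation, with arbitrary charges.

The existence part of (A) rests on a scalar statement, proved in the next section:

\medskip
\noindent(S) \textit{Let $\Sigma$ be Pythagorean and $x_0\in\Sigma$. There is a scalar packet with spectrum in $\Omega$ that obeys Eq.~\eqref{core} on all of $\Sigma$, with a scalar amplitude $c(x)$ in place of $U$. This amplitude may have zeros, but $c(x_0)\neq0$.}
\medskip

By compactness, finitely many such packets $f_n$ have amplitudes $c_n$ without a common zero.
Put $\zeta=re^{i\varphi\sgn\ell}$. Its gradient on $\Sigma$ is the null vector $\epsilon=e_1+ie_2\sgn\ell$.
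Inserting $f=c\,\zeta^{|\ell|}+O(r^{|\ell|+1})$ into Eq.~\eqref{lift} gives
\begin{equation}\label{lead}
\psi=-i|\ell|\,c\,\zeta^{|\ell|-1}(\epsilon^0+\bm\alpha\cdot\bm\epsilon)\chi+O(r^{|\ell|}).
\end{equation}
The matrix here has rank two, because in the chiral basis its blocks $\epsilon^0\pm\bm\sigma\cdot\bm\epsilon$ are nonzero and singular.
Now apply (S) with the charges $\ell_i+\sgn\ell_i$ and add the lifts of $f_n\chi_n$. The sum obeys Eq.~\eqref{core} with
\begin{equation}
U\propto(\epsilon^0+\bm\alpha\cdot\bm\epsilon)\sum_nc_n\chi_n .
\end{equation}
At a given $x$, the equation $U=0$ imposes four real conditions on the $\chi_n$, while $\Sigma$ has only two dimensions.
By Sard's theorem, $U$ is nowhere zero for almost all $\chi_n$. Thus (S) implies the existence part of (A).

These vortices obey $(\epsilon^0-\bm\alpha\cdot\bm\epsilon)U=0$.
In the rest frame of a line element, this says that the spin along the line is $\tfrac12\sgn\ell$. The core therefore has the local total AM $\ell+\tfrac12\sgn\ell$.
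Multiplying the same relation by $U^\dag$ shows that the four-vector $(U^\dag U,U^\dag\bm\alpha U)$ is tangent to $\Sigma$. The dark line is thus \textit{carried by the probability flow}.

The SOI appears when a single scalar packet is given a uniform polarization, $\chi=(w,0)^T$, with unit spin vector ${\bf s}=w^\dag\bm\sigma w$.
By Sard's theorem, a generic combination of the $f_n$ has $c\ne0$ except at finitely many events.
Let a line element have unit tangent ${\bf T}={\bf a}\times{\bf b}$ and normal velocity $V{\bf a}$, with ${\bf a},{\bf b}$ orthonormal, and let $\Gamma=(1-V^2)^{-1/2}$.
We may take $e_1=\Gamma(V,{\bf a})$ and $e_2=(0,{\bf b})$.
The squared norm of $(\epsilon^0+\bm\alpha\cdot\bm\epsilon)\chi$ is $|\epsilon^0|^2+|\bm\epsilon|^2+i(\bm\epsilon^*\times\bm\epsilon)\cdot{\bf s}$, so Eq.~\eqref{lead} yields
\begin{equation}\label{rho}
\rho=2\ell^2|c|^2\,\Gamma\,(\Gamma-{\bf s}\cdot{\bf T}\sgn\ell)\,r^{2|\ell|-2}+O(r^{2|\ell|-1}).
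\end{equation}
As ${\bf s}$ varies, the limiting contrast of the core is
\begin{equation}\label{contrast}
\frac{\rho_{\max}-\rho_{\min}}{\rho_{\max}+\rho_{\min}}=\sqrt{1-V^2}.
\end{equation}
It depends only on the \textit{speed of the vortex line}, and not on the energy or collimation of the electron.
As a check, the $\ell=1$ Bessel beam has $\Gamma=1$ and $|c|^2=\Delta/8$, where $\Delta=p_\perp^2/[E(E+m)]$.
Equation~\eqref{rho} gives the axial densities $0$ and $\Delta/2$, in agreement with Eq.~(9) of Ref.~\cite{BDN}.

\textit{Operator theory of the local AM.---}We now prove (S).
Following Ref.~\cite{BBS}, we generate solutions by differentiating a plane wave with respect to its momentum.
The new step is to build an operator that plays the role of the orbital AM about a curved worldsheet.
It separates the azimuthal orders in the infinite-momentum limit, and a finiteness argument then makes the separation exact.
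The algebraic facts used are standard \cite{Alg}.

Let $x_0\in\Sigma_1$, $\ell=\ell_1$, and $L=\max_i|\ell_i|$.
Contracting $e_1\wedge e_2$ once and twice with a constant vector that is not tangent to $\Sigma_i$ gives two rational, orthogonal normal fields of equal length.
They are regular at $x_0$, since a rational function that is holomorphic near a smooth point is regular there.
Clearing denominators, we obtain polynomial fields $n_\pm(x)$ proportional to $e_1\mp ie_2$. They vanish neither at $x_0$ nor identically on any component.
Define
\begin{equation}
A_jf(x)=[n_{\sgn j}(x)\cdot\partial_{x'}]^{|j|}f(x')\big|_{x'=x},\quad |j|\le L,
\end{equation}
with $A_0f=f$.

Suppose that $f$ vanishes to order $d\ge1$ along $\Sigma_i$. Its Taylor term of degree $d$ depends only on the normal coordinates, and it is harmonic by the Klein-Gordon equation.
It is therefore a combination of $r^de^{\pm id\varphi}$, and $A_{\pm d}f$ measure the two coefficients on the dense set where $n_\pm\neq0$.
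By induction on $d$, it suffices to find a packet such that
\begin{equation}\label{goal}
A_\ell f(x_0)\ne0,
\end{equation}
while $A_jf=0$ on $Z_1$ for $j\ne\ell$, and all $A_jf=0$ on the other $Z_i$.

We parametrize the mass shell by $k_0=E+p_3$, $k_1=p_1$, $k_2=p_2$, and set $h=1/k_0$ and $u=h(k_1,k_2)$.
Let $K=\mathbb C(h,u)$ be the field of rational functions. Let $\mathcal O\subset K$ consist of those with no pole along $h=0$, and let $F=\mathcal O/h\mathcal O=\mathbb C(u)$.
At $h=0$ the vector $hp$ becomes the generic null vector
\begin{equation}
\omega=\left(\tfrac12(1+u^2),\,u_1,\,u_2,\,\tfrac12(1-u^2)\right).
\end{equation}
The derivatives $\partial_a=\partial/\partial k_a$ are $\partial_0=-h^2\partial_h-hu\cdot\partial_u$ and $\partial_{1,2}=h\partial_{u_{1,2}}$. Each maps $h^n\mathcal O$ into $h^{n+1}\mathcal O$.
With $x^\pm=x^3\pm t$, the linear forms $y_a=\partial_ap\cdot x$ are
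\begin{equation}
y_0=\tfrac12[x^-+(u^2+m^2h^2)x^+],\quad y_{1,2}=x^{1,2}-u_{1,2}x^+ .
\end{equation}
They are constant along $p$. Their values $\xi_a$ at $h=0$ define the projection along $\omega$.
On amplitudes that multiply $e^{ip\cdot x}$, the operators $-i\partial_a$ act as the commuting operators
\begin{equation}
X_a=y_a-i\partial_a .
\end{equation}
Let $\mathcal D$ be the ring generated by $\mathcal O$ and the $X_a$.

Let $B$ be the ring of polynomial functions on $Z$, and form the $\mathcal D$-module
\begin{equation}
M=\bigoplus_{|j|\le L}h^{-|j|}\mathcal O\otimes B .
\end{equation}
The plane wave gives the element $v\in M$ with entries $v_j=(n_{\sgn j}\cdot p)^{|j|}$.
We need two submodules. The first, $N$, consists of all $g\in M$ that are finite sums $g=\sum_\gamma D_\gamma X^\gamma v$ with $D_\gamma\in K$.
The second, $M_0$, consists of the elements whose only nonzero entry is $j=\ell$, this entry vanishing on all $Z_i$ with $i\neq1$.

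For $g\in N$, take a smooth bump function $\Phi(k)$ supported in $\Omega$ away from the poles of the $D_\gamma$, and put
\begin{equation}\label{packet}
f(x)=\int\Phi(k)\sum_\gamma D_\gamma(k)(-i\partial)^\gamma e^{ip\cdot x}\,d^3k .
\end{equation}
Integration by parts shows that $f$ is a packet with spectrum in $\Omega$. On $Z$ it satisfies
\begin{equation}
A_jf=i^{|j|}\int\Phi\,g_j\,e^{ip\cdot x}\,d^3k .
\end{equation}
A nonzero rational function cannot vanish throughout $\Omega$.
Hence a narrow bump achieves Eq.~\eqref{goal} and the accompanying conditions, provided that we find
\begin{equation}\label{want}
g\in N\cap M_0\quad\text{with}\quad g_\ell(x_0)\neq0\ \text{in}\ K .
\end{equation}
This takes four steps.

(i) \textit{$M$ is a Noetherian $\mathcal D$-module.}
The points of $Z$ at infinity form a curve, which cannot contain the two-dimensional quadric of null directions.
So some polynomial $G$ of degree $d$ vanishes on $Z$ and has a top-degree part with $G_{\rm top}(\omega)\ne0$.
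In the variables $(y_a,x^+)$, the coefficient of $(x^+)^d$ in $G$ is $G_{\rm top}(hp)$, a unit of $\mathcal O$.
Every polynomial thus reduces on $Z$, without increase of degree, to an $\mathcal O$-combination of monomials $y^\gamma(x^+)^n$ with $n<d$.
The operator $X^\gamma$ acts as $y^\gamma$ up to terms of lower degree in $x$. By induction on the degree, the finitely many entries $h^{-|j|}(x^+)^n$ generate $M$.
The ring $\mathcal D$, filtered by order, has a commutative Noetherian graded ring and so is left Noetherian. This proves (i).

On $\bar M=M/hM$ the $X_a$ act as multiplication by $\xi_a$.
The same reduction shows that $F\otimes B$, and hence $\bar M$, is a finitely generated module over the polynomial ring $R=F[\xi_0,\xi_1,\xi_2]$.

(ii) \textit{The projection along $\omega$ embeds $Z$ near $x_0$.}
No $Z_i$ lies in the light cone of $x_0$, since $x-x_0$ would then be a real null normal to $\Sigma_i$.
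The null directions from $x_0$ to other points of $Z$ therefore form a set of dimension at most one, which the generic direction $\omega$ avoids.
Also, $\omega$ is not tangent to $Z$ at $x_0$, because $n_\pm(x_0)\cdot\omega\ne0$ in $F$.
The fiber of the finite map $\xi$ through $x_0$ is thus the single reduced point $x_0$.

Let $\mathfrak m\subset R$ be the maximal ideal of $\xi(x_0)$.
By Nakayama's lemma, $R_{\mathfrak m}$ maps onto $\Lambda=(F\otimes B)_{\mathfrak m}$, which is the local ring of $Z$ at $x_0$ over $F$.
Let $P\in R$ be the reduced equation of the projected surface. Then $\Lambda=R_{\mathfrak m}/(P)$.
Since $\Lambda$ is regular, the derivatives $P_a=\partial P/\partial\xi_a$ do not all vanish at $\xi(x_0)$.

(iii) \textit{The image $\bar N$ of $N$ in $\bar M$ satisfies $\bar N_{\mathfrak m}=\bar M_{\mathfrak m}$.}
For a polynomial in $R$, a hat will denote the substitution $\xi_a\to X_a$, with coefficients kept on the left.
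Since $P(\xi)=0$ on $Z$ and each derivative costs a factor $h$, the operator $\mathcal L=h^{-1}\hat P$ preserves $M$, $hM$, and $N$. Modulo $hM$,
\begin{equation}\label{L}
\mathcal Lg\equiv-ih^{-1}\sum_aP_a\,\partial_ag+b\,g ,
\end{equation}
where $b\in F\otimes B$ does not depend on $g$ or on the entry $j$.
This is the local AM operator. For a straight axis, $P=u_2\xi_1-u_1\xi_2$ and $\mathcal L=-L_z$.

The vector $\nu=\sum_aP_a\,\partial_ap|_{h=0}$ is the gradient of $P(\xi(x))$. It is normal to $Z$, orthogonal to $\omega$, and nonzero at $x_0$.
Expanding it in the normal basis $n_\pm$ gives
\begin{equation}
\nu=\kappa\,[(n_-\cdot\omega)\,n_+-(n_+\cdot\omega)\,n_-]
\end{equation}
with $\kappa$ a unit of $\Lambda$.
Hence $n_\pm\cdot\nu=\mp\kappa\,(n_+\cdot n_-)(n_\pm\cdot\omega)$, and Eq.~\eqref{L} becomes
\begin{equation}\label{eigen}
(\mathcal Lv)_j\equiv[\,b+ij\kappa\,(n_+\cdot n_-)\,]\,v_j .
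\end{equation}
The coefficient of $j$ is a unit, because the normal plane at $x_0$ is spacelike.

The derivative in Eq.~\eqref{L} acts on $\Lambda$ as a derivation that does not depend on $j$.
Iterating, we find $(\mathcal L^nv)_j\equiv\pi_n(j)\,v_j$, where $\pi_n$ is a polynomial of degree $n$ over $\Lambda$ with a unit leading coefficient.
The $h^{|j|}v_j$ also reduce to units.
By the Vandermonde determinant, $v,\mathcal Lv,\dots,\mathcal L^{2L}v$ form a $\Lambda$-basis of $\bar M_{\mathfrak m}$.
They all lie in $\bar N_{\mathfrak m}$, which is a $\Lambda$-module by (ii). This proves (iii).

(iv) \textit{The error of order $h$ can be removed.}
By (iii) and finite generation, some $\delta\in R\setminus\mathfrak m$ satisfies $\delta\bar M\subset\bar N$, that is, $\hat\delta M\subset N+hM$.
Since $\hat\delta(h^ng)\equiv h^n\hat\delta g$ modulo $h^{n+1}M$, induction gives
\begin{equation}
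\hat\delta^{\,n}M\subset N+h^nM\quad\text{for all }n .
\end{equation}
The sets $\{g\in M:h^ng\in N+M_0\}$ are $\mathcal D$-submodules, because $h\mathcal D=\mathcal Dh$, and they increase with $n$.
By (i) they are constant from some $n_0$ on, as in the Artin-Rees lemma. Fix $n=n_0+1$.

Choose $g_0\in M_0$ whose entry is $h^{-|\ell|}$ times a polynomial in $x$ that is nonzero at $x_0$.
Write $\hat\delta^{\,n}g_0=g_1+h^ng_2$ with $g_1\in N$ and $g_2\in M$.
The left side lies in $M_0$, so $h^ng_2\in N+M_0$.
By the choice of $n$, we then have $h^{n-1}g_2=g_3+g_4$ with $g_3\in N$ and $g_4\in M_0$. The element
\begin{equation}
g=g_1+hg_3=\hat\delta^{\,n}g_0-hg_4
\end{equation}
lies in both $N$ and $M_0$. Modulo $hM$ it equals $\delta^ng_0$, which is nonzero at $x_0$.
This establishes Eq.~\eqref{want}, and with it (S).
The limit $h\to0$ served only to produce a finite identity between rational functions. The packet \eqref{packet} is exact at any momentum.

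\textit{Admissible motions.---}We first prove the obstruction in (A).
Consider the smooth points of $Z_i$ at which the normal plane is nondegenerate. Over this Zariski-open set, the two null normal directions form an unbranched algebraic double cover.
If the cover splits, both directions are rational, and so is $e_1\wedge e_2$. On a non-Pythagorean component it is therefore connected.

Equation~\eqref{core} implies $(n\cdot\partial)^{|\ell_i|}\psi=0$ on $\Sigma_i$ for one of the two null normals $n$.
This is a holomorphic condition on the cover, since $\psi$ is entire.
It holds on a totally real surface, and hence on the whole connected cover.
It then holds for the other null normal as well, which forces $U\equiv0$ on $\Sigma_i$. This completes the proof of (A).

For a line at rest, the criterion requires a rational unit tangent.
A circle passes the test. A noncircular ellipse fails, because its squared speed $a^2\sin^2\theta+b^2\cos^2\theta$ has simple complex zeros.
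\textit{No packet has an exactly round vortex on a static noncircular ellipse}, so the deformation in (B) cannot be omitted.
A moving example that passes is the accelerating ring $(x^1)^2+(x^2)^2=a^2+t^2$, $x^3=0$, for which $e_1=x/a$ and $e_2$ is constant.

To prove (B), consider a motion on $[t_1,t_2]$ and extend it to a slightly larger closed interval $I$.
Parametrize each component by time $\tau\in I$ and an angle $\theta$, so that the curves of constant $\theta$ are null.
Their tangents can be written as $\Theta=(\eta^\dag\eta,\eta^\dag\bm\sigma\eta)$ with a smooth spinor $\eta(\tau,\theta)$, since circle bundles over an annulus are trivial.
This is the spinor representation used for Pythagorean curves \cite{CLM}. The worldsheet takes the form
\begin{equation}\label{Y}
Y(\tau,\theta)=C(\theta)+\int_{t_1}^\tau\lambda(\tau')\,\Theta(\tau',\theta)\,d\tau'
\end{equation}
with $\lambda=1$. For any $\eta$, $\lambda$, and $C$, the vector $Y_\tau$ is null, so the unit tangent bivector is
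\begin{equation}\label{biv}
\pm\,Y_\tau\wedge Y_\theta/(Y_\tau\cdot Y_\theta).
\end{equation}
It is dual to $e_1\wedge e_2$ and contains no square root.
We approximate $\eta$, $\lambda$, and $C$ in turn by polynomials in $\tau$ and $\mu^{\pm1}$, where $\mu=e^{i\theta}$, with any number of derivatives.
We must also ensure that no complex branch of the resulting surface passes through $\Sigma$.

First approximate $\eta$, and add a small multiple of $\tau^A(1,\tau+i\tau^2)^T$, where $A$ exceeds the previous degree in $\tau$ by more than two.
The terms of $\Theta$ of degree at least $2A$ are then proportional to
\begin{equation}
\tau^{2A}(1+\tau^2+\tau^4,\ 2\tau,\ 2\tau^2,\ 1-\tau^2-\tau^4).
\end{equation}
So the leading coefficient does not depend on $\theta$, and for every $\theta$ the four components of $\Theta$ are linearly independent polynomials.

Next let $\lambda$ be a real polynomial of degree $2A+4$, positive on $\mathbb R$ and close to $1$ on $I$. These conditions define a nonempty open set.
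For nonreal $\tau$ and real $\theta$, the linear map
\begin{equation}
\lambda\mapsto\operatorname{Im}Y=\frac1{2i}\int_{\bar\tau}^{\tau}\lambda\,\Theta\,d\tau'
\end{equation}
is onto $\mathbb R^4$.
Indeed, if a real vector $e$ annihilates its range, then $\int_{\bar\tau}^\tau\lambda\,(e\cdot\Theta)\,d\tau'=0$ for complex $\lambda$ too.
On this vertical segment $\overline{e\cdot\Theta}$ is a polynomial in $\tau'$ of degree at most $2A+4$. Using it for $\lambda$ gives $e\cdot\Theta\equiv0$, and so $e=0$.
Thus $\operatorname{Im}Y=0$ imposes four conditions, while $(\tau,\theta)$ supplies three real parameters.
For almost every $\lambda$, no point with nonreal $\tau$ and real $\theta$ has a real image.

Finally approximate each $C$ by a real trigonometric polynomial of large degree $d$, with generic coefficients.
Let $d'$ be the degree of $Y$ in $\tau$.
For large $d$, every monomial $\tau^n\mu^j$ in $Y$ other than $\tau^{d'}$ and $\mu^{\pm d}$ has $n/d'+|j|/d<1$.
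These three monomials have linearly independent vector coefficients, so $|Y|$ grows like $\max(|\tau|^{d'},|\mu|^d,|\mu|^{-d})$.
Hence $Y:\mathbb C\times\mathbb C^*\to\mathbb C^4$ is proper, and its image is a closed irreducible algebraic surface.

Now let $\theta'$ be nonreal and $\theta$ real. As the real coefficients vary, $C_i(\theta')-C_j(\theta)$ covers all of $\mathbb C^4$.
For $i=j$ this holds because the ratio of $\cos\theta'-\cos\theta$ to $\sin\theta'-\sin\theta$ is $-\tan[(\theta+\theta')/2]$, which is not real.
For $i\neq j$ it holds because $1,\cos\theta',\sin\theta'$ span $\mathbb C$ over $\mathbb R$.
The equation $Y_i(\tau',\theta')=Y_j(\tau,\theta)$, with complex $\tau'$ and real $\tau$, therefore imposes eight real conditions on six real parameters.
For almost all $C_i$ it has no solution.

Only real preimages remain. On $I\times S^1$ the maps $Y_i$ are disjoint timelike embeddings, being close to the original ones.
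The time component of $Y$ is nondecreasing for all real $\tau$, so points with $\tau\notin I$ have times outside $[t_1,t_2]$.
Let $\Sigma$ be the part of the images of $I\times S^1$ with $t_1\le t\le t_2$.
Each of its points has exactly one complex preimage among all components, and $Y$ is an immersion there.
By properness, these points are smooth points of $Z$, and each $Y_i$ is birational onto its image.
The bivector \eqref{biv} is then a rational function of $x$. So $\Sigma$ is Pythagorean, which proves (B).

\textit{Discussion.---}The existence of relativistic electron vortex lines has been debated, because the Dirac velocity is bounded and has no singular circulation \cite{BB,Barnett}.
The lines \eqref{core} are zeros of the entire bispinor, which is a Lorentz-invariant property.
The common phase winds by $2\pi\ell$ around them, while the velocity remains continuous.
Their motion is not tied to that of the packet: $\Omega$ may be a small neighborhood of ${\bf p}=0$ while the knot moves at nearly the speed of light.
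In this limit the spin-to-orbit AM conversion of Ref.~\cite{BDN}, which is of order $1-m/E$, disappears. The contrast \eqref{contrast} is unchanged.

The construction has limits. It gives no lower bound on the probability near the core, which can be very small when $\Omega$ is narrow, and no bound on the order of the operator in Eq.~\eqref{packet}.
The exact zeros are not stable under general perturbations, and further zeros away from $\Sigma$ are not excluded.
Reconnections are not covered, since the worldsheet ceases to be timelike there. The obstruction in (A) assumes bounded momenta.

In summary, the round core of the Dirac Bessel beam exists on an algebraic worldsheet exactly when the area element is rational.
This condition leaves the shape, knot type, charge, and subluminal motion of the vortex line free up to arbitrarily small deformations.
Along every such line, the spin dependence of a uniformly polarized core follows Eq.~\eqref{rho}.

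\end{document}
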